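\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\calB}{\mathcal{B}}

\title{Weighted Distant Representatives for Convex Objects in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted distant representatives problem we choose a point in each of $n$ weighted objects and centre disjoint balls at these points. The radii must be proportional to the weights and as large as possible. We show that for convex polygons in the plane the best approximation factor achievable in polynomial time is $\Theta((\log n)^{1/3})$, unless P $=$ NP. The lower bound holds already for line segments and comes from Besicovitch sets. For axis-aligned rectangles our algorithm achieves a constant factor, which answers a question of Biedl, Lubiw, Naredla, Ralbovsky and Stroud. For connected objects that need not be convex, a factor $n^{c}$ is NP-hard for some $c>0$.
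\end{abstract}

\section{Introduction}

The \emph{distant representatives problem} of Fiala et al.~\cite{fiala} asks for one point from each of $n$ objects, with the points as far apart as possible. In map labelling terms, every object receives a ball-shaped label centred on it, the labels are disjoint, and their common size is to be maximized. Constant-factor approximations were found by Cabello~\cite{cabello} for squares and discs, and by Biedl et al.~\cite{biedl} for axis-aligned rectangles.

Labels seldom have equal sizes, and Biedl et al.\ end their paper by asking about the \emph{weighted} problem. Here each object $K_i$ has a weight $\omega_i>0$, and we seek points $z_i\in K_i$ and the largest $\delta$ such that the open balls of radius $\delta\omega_i$ around the points $z_i$ are disjoint. Ignoring the weights can cost a factor as large as the ratio of the largest weight to the smallest. We know of no earlier guarantee in the plane that is independent of this ratio, even for horizontal and vertical segments.

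Weights create a new difficulty. A large ball, even after it has been shrunk, may cover the intended positions of very many small balls. These must escape along their own objects. Whether they find room depends on how much a family of segments can overlap, which is the subject of the Kakeya problem.

\paragraph*{Our Results}
We determine the approximability of the weighted problem for convex polygons up to a constant factor. Table~\ref{table} lists the bounds, which are proved in Theorems~\ref{thm:opt} and~\ref{thm:hard}. They hold in every fixed norm. The objects may overlap, the weights are arbitrary, and the algorithms and reductions are deterministic. We have not optimized the constants.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
 & axis-aligned rectangles & segments, convex polygons & connected objects\\ \hline
upper bound & $O(1)$ & $O((\log n)^{1/3})$ & \\
lower bound & constant $>1$ in $L_1,L_2,L_\infty$ \cite{biedl} & $\Omega((\log n)^{1/3})$ & $n^{\Omega(1)}$
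\end{tabular}
\caption{Approximation factors for the weighted problem. Lower bounds assume P $\ne$ NP.}
\label{table}
\end{table}

The exponent has a short explanation. Shrink all balls by a factor $\eps$. A large ball then displaces the small balls on an $\eps$ fraction of a thin strip, and each of these needs an $\eps^2$ fraction of its original area. A Besicovitch set can squeeze their escape routes into a $1/\log n$ fraction of the strip. So they run out of room when $\eps^3$ exceeds a constant times $1/\log n$.

The algorithm must ensure that nothing worse happens, although displaced balls displace still smaller ones. The main tool is an inequality (Lemma~\ref{lem:cross}) saying that, on average, segments cannot be squeezed together at many different distances from their starting points at once.

\paragraph*{Background.}
Dumitrescu and Jiang~\cite{dj} improved the unweighted factors for disjoint discs and for unit discs. For finite objects in a metric space the unweighted problem is a case of fair max-min diversification; see~\cite{addanki,mahabadi,mestre}. Our linear program is a weighted form of the ball LP of Addanki et al.~\cite{addanki}. With weights, the problem has been solved for intervals on a line when the order of the points is prescribed~\cite{intervals}. Without a prescribed order it is closely related to non-preemptive scheduling on a faster machine, where Bansal et al.~\cite{bansal} showed that a constant speed-up suffices.

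We borrow several other tools. These are Ruppert's local feature size~\cite{ruppert}, Raghavan's pessimistic estimators~\cite{raghavan}, and C\'ordoba's way of summing the overlaps of thin tubes over dyadic angles~\cite{cordoba}. Lemma~\ref{lem:cross} is proved by heat-flow monotonicity, a method that Bennett, Carbery and Tao~\cite{bct} applied to a different Kakeya inequality. Our reduction starts from a variant of the known digit constructions of Besicovitch sets~\cite{keich,bishop}. That heavily overlapping segments can have disjoint continuations was exploited by Fefferman~\cite{fefferman}.

\paragraph*{Definitions and Preliminaries}
The input consists of $n\ge2$ objects with rational vertices and weights. Segments and points count as convex polygons, and axis-aligned ones count as rectangles. The \emph{value} of a solution is $\min_{i\ne j}\|z_i-z_j\|/(\omega_i+\omega_j)$, and $\delta^*$ is the optimum value. We assume that no two objects are the same single point, since otherwise $\delta^*=0$.

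Changing the norm changes values by at most a constant factor, so we use $L_\infty$ throughout. We write $B(z,R)$ for the closed ball of radius $R$ around $z$, and $\ell^{R}$ for the set of points within distance $R$ of a line $\ell$. Signed distance to a line is an affine, $1$-Lipschitz function. For a square $Q$, the square $cQ$ has the same centre and $c$ times the side. Powers of two may have negative exponents.

\section{Approximating the decision problem}

Let $N$ be the least power of two with $N\ge n$. Put $q=1$ if all objects are axis-aligned rectangles, and $q=\lceil(\log_2N)^{1/3}\rceil$ otherwise. Let $\eps$ be the power of two in $(\kappa/(2q),\kappa/q]$, where $\kappa>0$ is a sufficiently small absolute constant. Constants hidden in asymptotic notation in this section do not depend on $\kappa$.

\begin{theorem}\label{thm:placement}
There is a polynomial time algorithm {\sc Placement} that takes convex polygons $K_i$ with weights $w_i$ that are powers of two. It either finds points $z_i\in K_i$ with $\|z_i-z_j\|\ge\eps(w_i+w_j)$ for all $i\ne j$, or correctly reports that there are no points $p_i^*\in K_i$ with $\|p_i^*-p_j^*\|\ge2(w_i+w_j)$ for all $i\neq j$.
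\end{theorem}

We call such points $p_i^*$ a \emph{reference solution}.

\paragraph*{Algorithm {\sc Placement}.}
The steps are as follows; the terms are defined in the next subsections.
\begin{enumerate}
\item Place the \emph{short} objects directly. Use a linear program to replace every other object by a probability distribution on \emph{items}, which are segments inside the object. Only this step can fail.
\item Classify the remaining objects as \emph{large}, \emph{medium} or \emph{small}, by comparing their weights with the lengths of their items.
\item Use a flow computation to select one item for each large object, and choose a point on it.
\item For each medium object, build a distribution on points that avoids crowded places. Round these distributions.
\item Repeat Step 4 for the small objects, with a different parameter.
\end{enumerate}
Each of Steps 3--5 places its objects in order of non-increasing weight. For axis-aligned rectangles, Steps 4 and 5 are empty.

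\subsection{Items}

Let $R_i(p)$ be the largest distance from $p$ to a point of $K_i$, and let $\rho(p)$ be the second smallest of $R_1(p),\dots,R_n(p)$. The function $\rho$ is positive and $1$-Lipschitz. A reference solution has $R_j(p_i^*)\ge 2w_i$ for all $j\neq i$, and so
\begin{equation}\label{eq:rho}
\rho(p_i^*)\ge 2w_i .
\end{equation}
Let $s(p)$ be the power of two with $100s(p)\le\rho(p)<200s(p)$.

For each $i$, run a breadth-first search through the squares of the grid of side $w_i$ that meet $K_i$. In each square pick a \emph{candidate} point of $K_i$. Stop early if a candidate has $s(p)>Nw_i$. Every other candidate is within distance $200Nw_i$ of the first vertex of some object, so $K_i$ gets $O(n^3)$ candidates. There are three cases.

\subparagraph*{Short objects.}
Object $i$ is \emph{short} if some candidate $p$ has $R_i(p)<2s(p)$. We set $z_i=p$ and $s_i=s(p)$. By~\eqref{eq:rho} we may report failure if $w_i>101s_i$. Otherwise we raise $w_i$ to $512s_i$.

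For two short objects $i$ and $j$, we have $R_i(z_i)<\rho(z_i)$, and hence $100s_i\le\rho(z_i)\le R_j(z_i)\le\|z_i-z_j\|+2s_j$. By symmetry $\|z_i-z_j\|\ge98\max(s_i,s_j)$, which is far enough.

If $i$ is not short, then every candidate $p$ is an endpoint of a segment of length $2s(p)$ in $K_i$. For a rectangle we take this segment to be axis-aligned.

\subparagraph*{Free objects.}
Suppose $i$ is not short and its search stopped early at $p$. We raise $w_i$ to $s(p)/N$. On the segment at $p$, take the $N$ subsegments of length $s(p)$ that start at distances $0,w_i,\dots,(N-1)w_i$ from $p$. These are the items of $i$, and each has \emph{mass} $1/N$.

\subparagraph*{Ordinary objects.}
For each remaining object $i$, every candidate with $\rho(p)\ge w_i$ gives an item, namely the first half of the segment at $p$.

\medskip
An item $\alpha$ has a starting point $p_\alpha$, called its \emph{home}, a length $s_\alpha$, a supporting line $\ell_\alpha$, and the weight $w_\alpha$ of its object. We call the lines $\ell_\alpha$ \emph{item lines}. We look for masses $m_\alpha\ge0$ on the ordinary items that sum to $1$ for each object and satisfy $\sum_{\alpha:\|z-p_\alpha\|<w_\alpha}m_\alpha\le1$ at every point $z$. This is a linear program with polynomially many distinct constraints.

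If there is a reference solution, then the program is feasible. Indeed, give mass $1$ to the candidate $p$ in the grid square of $p_i^*$. It has $\rho(p)\ge w_i$ by~\eqref{eq:rho}, and $B(p,w_i)\subseteq B(p_i^*,2w_i)$. So we may report failure if the program is infeasible. The items of a free object add at most $2/N$ to the sum at any point, so over all items the sum is at most $3$. Every item satisfies
\[
99s_\alpha\le\rho(p_\alpha)\le201s_\alpha,\qquad s_\alpha/N\le w_\alpha\le201s_\alpha .
\]

\subparagraph*{Sizes.}
Let $t_\alpha=\log_2(s_\alpha/w_\alpha)$. For axis-aligned rectangles every item is \emph{large}. Otherwise $t_\alpha\le q^3$, and the item is \emph{large} if $t_\alpha\le2q$, \emph{medium} if $2q<t_\alpha\le2q^2$, and \emph{small} if $t_\alpha>2q^2$. Each object keeps only its items in one class of mass at least $1/3$, rescales their masses to sum to $1$, and takes the name of that class. Now
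\begin{equation}\label{eq:ply}
\sum_{\alpha:\ \|z-p_\alpha\|<w_\alpha}m_\alpha\le9\qquad\text{for every point }z .
\end{equation}
The \emph{area} of an item is $a_\alpha=m_\alpha w_\alpha^2$. The \emph{radius} of an item or object of weight $w$ is $r=\eps w$.

\begin{lemma}\label{lem:strip}
Let $\ell$ be a line. Consider items of weight $O(s)$ whose homes lie in a ball of radius $O(s)$.
\begin{enumerate}
\item[(a)] Those with $\dist(p_\alpha,\ell)\le w_\alpha/2$ have $\sum m_\alpha w_\alpha=O(s)$.
\item[(b)] Those with $\dist(p_\alpha,\ell)=O(D)$ and $w_\alpha=O(D)$ have $\sum a_\alpha=O(sD)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), each open ball of radius $w_\alpha$ around $p_\alpha$ covers length at least $w_\alpha$ of a fixed piece of $\ell$ of length $O(s)$. In (b), all the balls lie in a region of area $O(sD)$. Integrate~\eqref{eq:ply} over the piece or the region.
\end{proof}

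\subparagraph*{Positions.}
For a power of two $s\in[r_\alpha,s_\alpha]$, let $\sigma_{\alpha,s}$ be the initial part of $\alpha$ of length $s$. Its \emph{positions} are its points at distances $r_\alpha,2r_\alpha,\dots,s$ from the home. Let $\mu_{\alpha,s}$ be the uniform distribution on them, and let $D_{\alpha,s}(\ell)$ be the largest distance from a point of $\sigma_{\alpha,s}$ to $\ell$. We omit $s$ when $s=s_\alpha$. For $R\ge r_\alpha$ we have
\begin{equation}\label{eq:hit}
\mu_{\alpha,s}(B(z,R))\le\frac{3R}{s},\qquad \mu_{\alpha,s}(\ell^R)\le\frac{6R}{D_{\alpha,s}(\ell)} .
\end{equation}
The first bound is immediate. For the second, we may assume that $D=D_{\alpha,s}(\ell)>2R$ and that some position lies in $\ell^R$. Then the signed distance to $\ell$ varies by at least $D/2$ along the segment. So $D\le 2s$, and the fraction of positions in $\ell^R$ is at most $4R/D+r_\alpha/s\le 6R/D$.

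\subparagraph*{Cells and shade.}
The \emph{cell} of an item $\alpha$ is the half-open dyadic square of side $s_\alpha$ that contains $p_\alpha$. The cell of a short object is defined in the same way from $s_i$ and $z_i$. Thus each cell has at most one short object. A point placed on an item \emph{belongs to} the cell of that item, and the point of a short object belongs to the cell of that object.

Cells $Q$ and $Q'$ are \emph{adjacent} if $5Q$ meets $5Q'$; this includes $Q=Q'$. If their sides are $s\ge s'$, the Lipschitz property gives $99s\le201s'+6s$, and so $s\le2s'$. Hence each cell is adjacent to $O(1)$ cells. An item with cell $Q$ lies in $3Q$, and its radius is tiny compared with the side of $Q$. So two points of radii $r,r'$ that are within distance $4\max(r,r')$ always come from adjacent cells.

A position $z$ of $\alpha$ is \emph{blocked} by a previously placed point $z_j$ if $\|z-z_j\|<r_\alpha+r_j$. In this case
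\begin{equation}\label{eq:order}
r_\alpha\le r_j,\qquad\text{and so}\qquad \|z-z_j\|<2r_j .
\end{equation}
If $j$ is short, this holds because $w_\alpha\le201s_\alpha\le402s_j$. If $j$ is in an earlier size class, it holds because its value of $t$ is smaller by at least one and the cells are adjacent. Within a class it holds by the order of placement.

The \emph{shade} of a cell $Q$ of side $s$ on a line $\ell$ is $\sum r_j/s$, summed over the placed points $z_j$ that belong to $Q$ and satisfy $\dist(z_j,\ell)\le3r_j$. Up to the end of Step 4 we maintain the following invariant, which holds after Step 1.
\begin{quote}
\textbf{Invariant.} Every cell has shade $O(\eps)$ on every item line.
\end{quote}
By~\eqref{eq:hit} and~\eqref{eq:order}, the invariant implies that the blocked positions of any unplaced item $\alpha$ have $\mu_\alpha$-measure $O(\eps)$.

All our rounding uses the following form of pessimistic estimators.

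\begin{lemma}\label{lem:counters}
Consider $C$ counters, initially zero, and a sequence of steps. Each step has a given probability distribution on a finite set of options, and each option adds a given amount in $[0,\zeta]$ to each counter. Just before each step, options of total probability at most $1/2$ are forbidden, in a way that may depend on the past. We can choose allowed options in polynomial time so that each counter is always at most $\zeta\log_2C+3E$, where $E$ is the sum over all steps of its expected increments.
\end{lemma}
\begin{proof}
Scale so that $\zeta=1$. Let $x_{jk}$ and $e_{jk}$ be the actual and expected increments of counter $k$ in step $j$. Consider $\sum_k\prod_j(1+x_{jk})/(1+2e_{jk})$, with the product taken over the steps so far. Conditioning on the allowed options at most doubles each expectation. So some allowed option does not increase this quantity, and it stays at most $C$. Now use $2^x\le1+x$ on $[0,1]$ and $\log_2(1+2e_{jk})\le3e_{jk}$.
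\end{proof}

\subsection{Large objects}

\begin{lemma}\label{lem:large}
The large objects can be placed at unblocked positions while maintaining the invariant.
\end{lemma}
\begin{proof}
When discussing a cell $Q$ we scale it to have side $1$. Its items then have weight $O(1)$. For each weight $w$, cut the boundary of $3Q$ into $O(1/w)$ arcs of length at most $w/4$. The \emph{type} of an item consists of its cell, its weight, and the two arcs in which its line meets the boundary of $3Q$.

If an affine function is bounded in absolute value by $D$ on an item, then it is bounded by $5D$ on the whole chord of $3Q$. So items $\alpha,\beta$ of the same type satisfy
\begin{equation}\label{eq:type}
D_\alpha(\ell)\le5D_\beta(\ell)+w/4\qquad\text{for every line }\ell .
\end{equation}
All the chords pass through $Q$. Thus if two of them lie within $O(D)$ of one line, their endpoints are within $O(D)$ of each other. Consequently, for given $Q$, $w$ and $\ell$, only $O((1+D/w)^2)$ types contain an item with $D_\alpha(\ell)\le D$.

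\medskip\noindent\emph{Selecting items.}
The masses form a fractional assignment of objects to types. By integrality of flows, we can select one item per large object so that the number selected from each type exceeds the mass of that type by at most $1$. By Lemma~\ref{lem:strip}(b), the number of selected items of weight $w$ in $Q$ is $O(w^{-2})$.

Fix $Q$ and an item line $\ell$ that meets $5Q$; other lines receive no shade from $Q$. Call a selected item of $Q$ \emph{near} if $D_\alpha(\ell)\le w_\alpha/20$, and \emph{far} otherwise. By~\eqref{eq:type}, Lemma~\ref{lem:strip}(a) applies to all items in the type of a near item. There are $O(1)$ such types per weight, so
\begin{equation}\label{eq:near}
\sum_{\alpha\text{ near}}w_\alpha=O(1).
\end{equation}

For general polygons, $Q$ has $O(q)$ different large weights. By~\eqref{eq:type}, Lemma~\ref{lem:strip}(b) and the count of types, the far items with $D_\alpha(\ell)\le D$ have $\sum w_\alpha^2=O(D+qD^2)$. Summing over the $O(q)$ relevant powers of two $D=O(1)$ gives
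\begin{equation}\label{eq:far}
\sum_{\alpha\text{ far}}w_\alpha^2/D_\alpha(\ell)=O(q).
\end{equation}
For axis-aligned rectangles there are only $O(1/w)$ types of weight $w$, so the selected items have $\sum w_\alpha^2=O(1)$. Items perpendicular to $\ell$ have $D_\alpha(\ell)\ge1/2$. So in this case~\eqref{eq:far} holds if we omit the items parallel to $\ell$.

\medskip\noindent\emph{Choosing positions.}
For each $Q$ and $w$ put $u=\max(\eps w,w^3)$. A grid of slopes and intercepts gives $O(1+u^{-2})$ \emph{test lines} with the following property: for each line $\ell$ meeting $5Q$, some test line $\ell'$ has $|\dist(z,\ell)-\dist(z,\ell')|\le u$ for all $z\in3Q$. The counter of $\ell'$ counts the placed large points of weight $w$ that belong to $Q$ and are within $4u$ of $\ell'$.

We run a separate copy of Lemma~\ref{lem:counters} for each pair $(Q,w)$, with $\zeta=1$. A selected item $\alpha$ uses the distribution $\mu_\alpha$, and its blocked positions are forbidden. As long as the process runs, the shade that these points of $Q$ cast on $\ell$ is at most
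\[
\sum_w\eps w\cdot O\Big(\log(2+1/w)+\sum_{\alpha\text{ selected},\ w_\alpha=w}\mu_\alpha(\ell^{5u})\Big).
\]
The logarithms contribute $O(\eps)$, and so do the near items, by~\eqref{eq:near}.

A far item contributes $O(\eps wu/D_\alpha(\ell))$ by~\eqref{eq:hit}. If $u=w^3$ this is $O(\eps w^3)$, and these terms add up to $\sum_wO(\eps w^3w^{-2})=O(\eps)$. If $u=\eps w$, then far items parallel to $\ell$ miss $\ell^{5u}$, and the others contribute $O(\eps^2q)=O(\eps)$ in total by~\eqref{eq:far}.

So the invariant holds after each placement. Hence less than half of the next item is blocked, and the process can continue.
\end{proof}

This proves Theorem~\ref{thm:placement} for axis-aligned rectangles.

\subsection{Medium and small objects}

Put $T=q$ in Step 4 and $T=q^2$ in Step 5. In this subsection, sums over items run over the class being placed. These items satisfy $2T<t_\alpha\le2qT$. Until we come to the rounding, ``blocked'' refers to the points placed in earlier steps.

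Each item $\beta$ first tries the $T$ lengths in $S_\beta=\{2^{-j}s_\beta:0\le j<T\}$. All of them are at least $8w_\beta$. Let $\lambda=1/100$, and define the \emph{load}
\[
G_{s,w}(z)=\sum_{\gamma:\ s\in S_\gamma,\ w_\gamma\ge w}m_\gamma\,\mu_{\gamma,s}(B(z,4r_\gamma)).
\]
Draw $s$ uniformly from $S_\beta$, and then draw $z$ from $\mu_{\beta,s}$. The pair $(s,z)$ is \emph{good} if $z$ is not blocked and $G_{s,w_\beta}(z)\le\lambda$. If this has probability at least $1/2$, then $\beta$ is \emph{settled}, and $\nu_\beta$ is the distribution of $z$ conditioned on the pair being good.

Otherwise $\beta$ is \emph{displaced}. Displaced items use their full length and have their own load
\[
G'_w(z)=\sum_{\gamma\text{ displaced},\ w_\gamma\ge w}m_\gamma\,\mu_\gamma(B(z,4r_\gamma)).
\]
A position $z$ of a displaced item $\beta$ is \emph{good} if it is not blocked and $G'_{w_\beta}(z)\le\lambda$. We let $\nu_\beta$ be $\mu_\beta$ conditioned on the good positions. We will see that these have measure at least $1/2$.

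\paragraph*{Correctness.}
The key point is that few items are displaced along any line. This rests on the next lemma, whose right side does not depend on the number of lengths $s$. Its proof is at the end of the section.

\begin{lemma}\label{lem:cross}
Let $h>0$. Consider finitely many lines $\ell_\beta$, each with a point $p_\beta\in\ell_\beta$ and a number $a_\beta\ge0$. Suppose that the points in any ball of radius $h$ have $\sum a_\beta=O(h^2)$. For each power of two $s$, let $P_s$ be a set of pairs $(\beta,\gamma)$ such that $\|p_\beta-p_\gamma\|=O(s)$, $\dist(p_\gamma,\ell_\beta)=O(h)$, and the angle between the two lines is $\Theta(h/s)$. Then
\[
\sum_s\ \sum_{(\beta,\gamma)\in P_s}\frac{a_\beta a_\gamma}{sh}=O\Big(\sum_\beta a_\beta\Big).
\]
\end{lemma}

In the next two lemmas, $Q$ is a cell scaled to side $1$, and $\ell$ is an item line of any class.

\begin{lemma}\label{lem:few}
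Let $0<D\le\eps2^{-2T-1}$, and let $\calB$ be the set of items of $Q$ with $D_\beta(\ell)\le D$ and $w_\beta\le2D$. The displaced items in $\calB$ have total area $O(D/q)$.
\end{lemma}
\begin{proof}
For a displaced item, one of the two conditions on $(s,z)$ fails with probability at least $1/4$. We bound the area separately in the two cases.

\medskip\noindent\textbf{Case 1: $z$ is blocked with probability at least $1/4$.}
Then some $\sigma_{\beta,s}$ has at least a quarter of its positions blocked. Each blocking point $z_j$ belongs to a cell adjacent to $Q$ and was placed in an earlier step. So $r_j\ge\eps2^{-2T-1}\ge D$, and $\dist(z_j,\ell)\le3r_j$ by~\eqref{eq:order}. By the invariant, all the points that block items of $\calB$ together have $\sum r_j=O(\eps)$.

By symmetry, assume that $\ell$ has slope in $[-1,1]$, and project to the $x$-axis. The balls $B(z_j,3r_j)$ project to a set $E$ of length $O(\eps)$. The segment $\sigma_{\beta,s}$ projects to an interval $I_\beta$ of length at least $s/2$. The piece of length $r_\beta$ that precedes a blocked position lies in one of these balls, so $E$ covers at least a quarter of $I_\beta$.

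By the Vitali covering lemma, the union of the tripled intervals $3I_\beta$ has length $O(\eps)$. Each ball $B(p_\beta,w_\beta)$ projects into this union and lies within $O(D)$ of $\ell$. By~\eqref{eq:ply}, these items have total area $O(\eps D)=O(D/q)$.

\medskip\noindent\textbf{Case 2: the load exceeds $\lambda$ with probability at least $1/4$.}
Fix $\beta$ and $s\in S_\beta$. By~\eqref{eq:hit}, the mean of $G_{s,w_\beta}$ under $\mu_{\beta,s}$ is at most
\begin{equation}\label{eq:mean}
\sum_\gamma m_\gamma\,\frac{12r_\gamma}{s}\,\mu_{\gamma,s}\big(\ell_\beta^{4r_\gamma}\big).
\end{equation}
Here $\gamma$ ranges over the items with $s\in S_\gamma$ and $w_\gamma\ge w_\beta$ for which $\sigma_{\gamma,s}$ comes within $4r_\gamma$ of $\sigma_{\beta,s}$. Their homes are within $3s$ of $p_\beta$. Those with $D_{\gamma,s}(\ell_\beta)\le w_\gamma/2$ contribute $O(\eps)$, by Lemma~\ref{lem:strip}(a).

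For any other $\gamma$, let $h$ be the power of two with $h/2<D_{\gamma,s}(\ell_\beta)\le h$, and say that $\gamma$ \emph{crosses} $\beta$ at $(s,h)$. Its contribution is $O(\eps^2a_\gamma/(sh))$ by~\eqref{eq:hit}. We have $w_\beta\le w_\gamma<2h$ and $\dist(p_\gamma,\ell_\beta)\le h$. The signed distance to $\ell_\beta$ varies by $\Theta(h)$ along $\sigma_{\gamma,s}$, so the two lines make an angle $\Theta(h/s)$. In particular $2^{-2qT-1}<h=O(1)$, which leaves $O(qT)$ values of $h$. Put
\[
\Phi_h(\beta)=\sum_{s\in S_\beta}\ \sum_{\gamma\text{ crosses }\beta\text{ at }(s,h)}\frac{a_\gamma}{sh}.
\]
Averaging~\eqref{eq:mean} over $s$ shows that an item in Case 2 has $\lambda/4\le O(\eps)+O(\eps^2/T)\sum_h\Phi_h(\beta)$. As $\kappa$ is small, this gives
\begin{equation}\label{eq:crowded}
\sum_h\Phi_h(\beta)=\Omega(q^2T).
\end{equation}

We claim that $\sum_{\beta\in\calB}a_\beta\Phi_h(\beta)=O(D)$ for every $h$. Let $\Gamma$ be the set of items of weight less than $2h$ whose homes are within distance $3$ of $Q$ and within $O(h+D)$ of $\ell$. For a suitable constant, $\Gamma$ contains both items of every crossing in this sum. By Lemma~\ref{lem:strip}(b), $\Gamma$ has total area $O(h+D)$, and area $O(h^2)$ in any ball of radius $h$.

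Now multiply the areas of the items in $\calB\cap\Gamma$ by $f=\max(1,h/D)$. Both bounds remain true. Indeed, when $h>D$, Lemma~\ref{lem:strip}(b) shows that $\calB$ originally has total area $O(D)$, and area $O(hD)$ in any ball of radius $h$. Lemma~\ref{lem:cross} applied to the modified areas gives
\[
f\sum_{\beta\in\calB}a_\beta\Phi_h(\beta)=O(h+D)=O(fD),
\]
which is the claim.

Summing over $h$ and using~\eqref{eq:crowded}, we find that the items in Case 2 have total area $O(qTD/(q^2T))=O(D/q)$.
\end{proof}

\begin{lemma}\label{lem:lines}
With sums taken over the items of $Q$,
\[
\sum_{\beta\text{ displaced}}m_\beta r_\beta\,\mu_\beta(\ell^{4r_\beta})=O(\eps+\eps^2T),\qquad
\sum_{\beta\text{ settled}}m_\beta r_\beta\,\nu_\beta(\ell^{4r_\beta})=O(\eps).
\]
\end{lemma}
\begin{proof}
We may assume that $\ell$ meets $5Q$. In both sums, the items with $\dist(p_\beta,\ell)\le w_\beta/2$ contribute $O(\eps)$ by Lemma~\ref{lem:strip}(a). Discard them.

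A displaced item contributes $O(\eps^2a_\beta/D_\beta(\ell))$. Group these items by the power of two $D$ with $D/2<D_\beta(\ell)\le D$, and note that $w_\beta<2D$. There are $O(qT)$ groups. Each group with $D\le\eps2^{-2T-1}$ contributes $O(\eps^2/q)$ by Lemma~\ref{lem:few}. Each of the other $O(T+\log(1/\eps))$ groups contributes $O(\eps^2)$ by Lemma~\ref{lem:strip}(b). This gives the first bound.

For a settled item let $h=\dist(p_\beta,\ell)$. Let $d$ be the least $s\in S_\beta$ with $\mu_{\beta,s}(\ell^{4r_\beta})>0$; if there is none, the item contributes nothing. The signed distance to $\ell$ changes along $\beta$ at a rate of at least $h/(2d)$, so $D_{\beta,s}(\ell)\ge hs/(4d)$. By~\eqref{eq:hit},
\[
\nu_\beta(\ell^{4r_\beta})\le\frac2T\sum_{s\in S_\beta,\ s\ge d}O\Big(\frac{r_\beta d}{hs}\Big)=O\Big(\frac{r_\beta}{Th}\Big).
\]
So the item contributes $O(\eps^2a_\beta/(Th))$. Grouping by $h$ and applying Lemma~\ref{lem:strip}(b) to each of the $O(qT)$ groups gives $O(\eps^2q)=O(\eps)$.
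\end{proof}

Let $\beta$ be displaced. Bound the mean of $G'_{w_\beta}$ under $\mu_\beta$ as in~\eqref{eq:mean}, and apply Lemma~\ref{lem:lines} to $\ell_\beta$ and each adjacent cell. The mean is $O(\eps+\eps^2T)=O(\kappa)$. The blocked positions have measure $O(\eps)$. By Markov's inequality the good positions have measure at least $1/2$, so $\nu_\beta\le2\mu_\beta$.

\begin{lemma}\label{lem:point}
Every point $y$ satisfies $\sum_\beta m_\beta\,\nu_\beta(B(y,2r_\beta))\le6\lambda$.
\end{lemma}
\begin{proof}
Fix $s$. Among the settled items that have a good pair $(s,z)$ with $z\in B(y,2r_\beta)$, let $\beta$ have the least weight, and fix its $z$. For every such item $\gamma$ we have $B(y,2r_\gamma)\subseteq B(z,4r_\gamma)$. So the pairs with this $s$ contribute at most $(2/T)G_{s,w_\beta}(z)\le2\lambda/T$.

The contributing items have pairwise adjacent cells, so at most $T+1$ values of $s$ occur. Thus the settled items contribute at most $4\lambda$. The same argument with $G'$ shows that the displaced items contribute at most $2\lambda$.
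\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:placement}]
It remains to round. The options of an object are the pairs $(\alpha,z)$, where $\alpha$ is one of its items, and their probabilities are $m_\alpha\nu_\alpha(z)$. No option is blocked by points from earlier steps. We apply Lemma~\ref{lem:counters}, forbidding the options that are blocked by points from the current step. There are two kinds of counter.
\begin{itemize}
\item Each object $i$ has a counter. When an object $j$ is placed before $i$, the counter grows by the total probability of the options of $i$ that $z_j$ blocks. By~\eqref{eq:order} and Lemma~\ref{lem:point}, the expected increments sum to at most $6\lambda$.
\item In Step 4, each pair of a cell and an item line has a counter for the new shade. By Lemma~\ref{lem:lines} with $T=q$, the expected increments sum to $O(\eps)$.
\end{itemize}
If $z_j$ blocks a position of $\alpha$, then $r_j\le\eps2^{-2T}s_\alpha$. So by~\eqref{eq:hit}, increments of the first kind are at most $\zeta=6\eps2^{-T}$. Increments of the second kind are at most $\eps2^{-2T}\le\zeta$. The number $C$ of counters is polynomial in $n$, so $\zeta\log_2C=O(\eps2^{-q}q^3)=O(\eps)$.

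Hence the forbidden options of an object always have probability at most $18\lambda+O(\eps)<1/2$, and all objects get placed. Also, the invariant still holds after Step 4, as Step 5 requires.

There are $O(n^4)$ items, each with at most $N/\eps$ positions. All loads and distributions are explicit sums over these positions, and all numbers are rationals of polynomial bit size. So the algorithm runs in polynomial time. Weights were only ever raised, so the points are far enough apart for the original weights.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Divide lengths by $h$ and the numbers $a_\beta$ by $h^2$, so that $h=1$. Take three orthonormal frames whose vertical axes are $60^\circ$ apart. A line makes an angle of less than $30^\circ$ with at most one of these axes. So for every pair of lines there is a frame in which both slopes are at most $\sqrt3$ in absolute value. It suffices to treat one frame, keeping only the lines with such slopes.

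Write $p_\beta=(x_\beta,y_\beta)$, and let $\ell_\beta$ be the graph of $f_\beta$. Let $\Delta_{\beta\gamma}$ be the difference of the two slopes. Put $\chi(u)=1/(1+u^2)$, and note that $\chi''\le2\chi$. For $\tau>0$ define
\begin{align*}
g_\beta(x)&=(4\pi\tau)^{-1/2}e^{-(x-x_\beta)^2/(4\tau)},\\
c_{\beta\gamma}(x)&=e^{-3\tau\Delta_{\beta\gamma}^2}\,\chi\big(f_\beta(x)-f_\gamma(x)\big),\\
J_{\beta\gamma}(\tau)&=\int_{-\infty}^{\infty}g_\beta\, g_\gamma\, c_{\beta\gamma}\,dx,\qquad
\mathcal E(\tau)=\sum_{\beta,\gamma}a_\beta a_\gamma J_{\beta\gamma}(\tau)\ \ge\ 0 .
\end{align*}
The heat equation $\partial_\tau g_\beta=g_\beta''$ gives $\partial_\tau(g_\beta g_\gamma)=(g_\beta g_\gamma)''-2g_\beta'g_\gamma'$. Integrate by parts twice, and use $c_{\beta\gamma}''\le2\Delta_{\beta\gamma}^2c_{\beta\gamma}$ and $\partial_\tau c_{\beta\gamma}=-3\Delta_{\beta\gamma}^2c_{\beta\gamma}$. This yields
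\[
\frac{d}{d\tau}J_{\beta\gamma}\le-\Delta_{\beta\gamma}^2J_{\beta\gamma}-2\int g_\beta'\,g_\gamma'\,c_{\beta\gamma}\,dx .
\]
Both $\chi$ and the Gaussian have non-negative Fourier transforms. So for each $x$ the matrix $(c_{\beta\gamma}(x))$ is an entrywise product of positive semidefinite matrices, and is itself positive semidefinite. Therefore $\sum_{\beta,\gamma}a_\beta a_\gamma g_\beta'g_\gamma'c_{\beta\gamma}\ge0$. For any $\tau_0>0$ we obtain
\begin{equation}\label{eq:heat}
\int_{\tau_0}^\infty\sum_{\beta,\gamma}a_\beta a_\gamma\Delta_{\beta\gamma}^2J_{\beta\gamma}(\tau)\,d\tau\le\mathcal E(\tau_0).
\end{equation}
Angles are bounded, so $P_s$ is empty unless $s=\Omega(1)$. Choose a constant $\tau_0$ that is at most $s^2$ for every non-empty $P_s$.

We first bound the left side of~\eqref{eq:heat} from below. Let $(\beta,\gamma)\in P_s$ and $\tau\in[s^2,4s^2]$. Then $|\Delta_{\beta\gamma}|=\Theta(1/s)$. On the interval $|x-x_\gamma|\le s$, both Gaussians are $\Omega(1/s)$ and $c_{\beta\gamma}=\Omega(1)$. So $J_{\beta\gamma}(\tau)=\Omega(1/s)$, and this range of $\tau$ contributes $\Omega(a_\beta a_\gamma/s)$. The ranges for different $s$ have disjoint interiors. Hence the sum in the lemma is $O(\mathcal E(\tau_0))$.

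For the right side, write $f_\beta(x)-f_\gamma(x)=y_\beta-y_\gamma+v$, where $|v|\le\sqrt3(|x-x_\beta|+|x-x_\gamma|)$. We have $\chi(u+v)\le2(1+v^2)\chi(u)$, and the Gaussians absorb polynomial factors. So
\[
J_{\beta\gamma}(\tau_0)=O\big(\chi(x_\beta-x_\gamma)\,\chi(y_\beta-y_\gamma)\big).
\]
Each unit square carries $\sum a_\gamma=O(1)$, and therefore $\sum_\gamma a_\gamma J_{\beta\gamma}(\tau_0)=O(1)$ for each $\beta$. Thus $\mathcal E(\tau_0)=O(\sum_\beta a_\beta)$.
\end{proof}

\section{Approximating the optimization problem}

\begin{theorem}\label{thm:opt}
In any fixed norm on the plane, the weighted distant representatives problem has a deterministic polynomial time approximation algorithm with factor $O((\log n)^{1/3})$ for convex polygons, and with factor $O(1)$ for axis-aligned rectangles.
\end{theorem}
\begin{proof}
We have $2^{-b}\le\delta^*\le2^b$ for an explicit $b$ that is polynomial in the input size. The upper bound is clear. For the lower bound, every object that is not a point contains $n$ evenly spaced points between two of its vertices. Place the single-point objects first, and then choose greedily among these points for the other objects.

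For each power of two $\delta\in[2^{-b-2},2^b]$, let $w_i$ be the power of two in $(\delta\omega_i/2,\delta\omega_i]$ and run {\sc Placement}. Return the best solution found. When $\delta\in(\delta^*/4,\delta^*/2]$, an optimum solution is a reference solution. So that run succeeds, and its value is at least $\eps\delta/2\ge\eps\delta^*/8=\Omega(\delta^*/q)$.
\end{proof}

\section{Hardness results}

\begin{theorem}\label{thm:hard}
For every fixed norm on the plane there is a constant $c>0$ such that it is NP-hard to approximate the weighted distant representatives problem
\begin{enumerate}
\item[(a)] within a factor $c(\log n)^{1/3}$ for line segments, even with only three different weights;
\item[(b)] within a factor $n^c$ for connected objects, each of which is a segment or two squares joined by a segment.
\end{enumerate}
\end{theorem}

As in~\cite{biedl}, we use $0$-length segments as obstacles. We reduce from 3-colouring. Given a graph $H$ with $V$ vertices, where $V$ is sufficiently large, let $k=\lceil(\log_2V)^{1/3}\rceil$. For part (a) we build, in polynomial time, a set of weighted segments with the following two properties.

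\begin{claim}\label{claim:yes}
If $H$ is 3-colourable, then $\delta^*\ge1$.
\end{claim}

\begin{claim}\label{claim:no}
If $H$ is not 3-colourable, then $\delta^*<12/k$.
\end{claim}

The number $n$ of segments is polynomial in $V$, so the gap is $\Omega((\log n)^{1/3})$, as required.

\subsection{A Besicovitch set with two ends}

We need lines that are well separated just outside an interval $[0,X]$, but overlap heavily just inside it, at both ends. We begin with one end. Let $L\ge2$ be an integer and let $M=4^L$. Let $P$ be the set of the $M$ affine functions
\[
x\mapsto\sum_{j=1}^{2L}b_j\,2^{2L-j}\Big(1-\frac{L^2x}{j^2}\Big),\qquad b_1,\dots,b_{2L}\in\{0,1\}.
\]
Each $g\in P$ satisfies $|g(x)|\le M(1+L^2|x|)$.

\begin{lemma}\label{lem:perron}
Two distinct functions in $P$ differ by at least $1$ at every $x\le0$, and by at least $x/4-1$ at every $x\ge8$. Over $0\le x\le1$, the points within vertical distance $R$ of their graphs form a set of area at most $8M/L+R\sqrt M$.
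\end{lemma}
\begin{proof}
For $x\le0$ or $x\ge8$, the numbers $c_j=|1-L^2x/j^2|$ are non-increasing in $j$. If two functions first differ in digit $j$, then their values differ by at least $2^{2L-j}c_j-\sum_{i>j}2^{2L-i}c_i\ge c_j\ge c_{2L}=|1-x/4|$.

Now let $(i-1)^2\le L^2x\le i^2$, where $1\le i\le L$. For $j\ge i$ we have $0\le1-L^2x/j^2\le2(j-i+1)/i$. So the digits from $i$ onwards contribute between $0$ and $8\cdot2^{2L-i}/i$. The earlier digits have $2^{i-1}$ settings. Hence the vertical section at $x$ has length at most $4M/i+R2^L$. This range of $x$ has length at most $2i/L^2$, and summing over $i$ gives the bound.
\end{proof}

A member of a family of functions is \emph{isolated} at $x$ if its value there differs by at least $1$ from that of every other member.

\begin{lemma}\label{lem:bundle}
Suppose that $L^2+16\le X\le2^L/L^3$, and let $Y\subset[X,X+1]$ be a finite set of rationals. In time polynomial in $M$ and the size of $Y$, we can find a family $F$ of $M^2$ affine functions, bounded in absolute value by $M^3$ on $[-1,X+1]$, such that:
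\begin{enumerate}
\item[(i)] every $f\in F$ is isolated at every $x\in[-1,0]$;
\item[(ii)] $f$ is isolated at $x$ for at least half of the pairs $(f,x)\in F\times Y$;
\item[(iii)] over $[0,1]\cup[X-1,X]$, the points within vertical distance $1$ of the graphs form a set of area at most $153M^2/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $P=\{g_0,\dots,g_{M-1}\}$ and take a prime $S\in[8M,16M]$. For $\theta\in\{0,\dots,S-1\}$ consider the family
\[
f_{ij}(x)=g_i(x)+S\,g_j(X-x)+(\theta j\bmod S),\qquad 0\le i,j<M.
\]
The bound $M^3$ follows from $1+L^2(X+1)\le\sqrt M$. By Lemma~\ref{lem:perron}, members with the same $j$ differ by at least $1$ on both $[-1,0]$ and $[X,X+1]$. On $[-1,0]$, members with different $j$ differ by at least $S(X/4-2)-2M(1+L^2)\ge1$. This proves (i).

For (ii), choose $\theta$ uniformly at random, and fix $x\in Y$ and $i,j$. Suppose that $|f_{ij}(x)-f_{i'j'}(x)|<1$ with $j'\neq j$. Then the two values differ by less than $S$ when the last terms are omitted. The numbers $Sg_{j'}(X-x)$ are at least $S$ apart, so for each $i'$ at most two indices $j'$ qualify, and they do not depend on $\theta$. For each of them, $\theta(j-j')$ must lie in one of at most two prescribed residue classes modulo $S$. So $f_{ij}$ fails to be isolated at $x$ with probability at most $4M/S\le1/2$. We find a suitable $\theta$ by trying all values.

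For (iii), over $[0,1]$ the family is a union of $M$ sheared copies of $P$. This gives area at most $M(8M/L+\sqrt M)\le9M^2/L$. Over $[X-1,X]$, the points in question are within vertical distance $SL^2X$ of the graphs of the functions $Sg_j(X-x)$. This gives area at most $S(8M/L+L^2X\sqrt M)\le144M^2/L$.
\end{proof}

\subsection{The gap reduction}

\paragraph*{Reduction details}
We use the parameters
\[
\eta=\frac1k,\qquad \xi=\frac{\eta}{(3Vk)^2+1},\qquad L=4k^3,\qquad X=L^2+16+\frac{30V}{\xi},\qquad w=\frac{\xi}{20M^3},
\]
with $M=4^L$ as before. These numbers and their reciprocals are bounded by a polynomial in $V$. Since $2^L\ge V^4$ and $L^3X=V^{3+o(1)}$, the hypothesis of Lemma~\ref{lem:bundle} holds. Let $F$ be the family that it gives for $Y=\{X+2wi:1\le i\le\eta/(2w)\}$.

\subparagraph*{Vertex gadget.}
Vertex $v\in\{0,\dots,V-1\}$ gets a left segment $\{0\}\times[3v,3v+3]$ and a right segment $\{X\}\times[3v,3v+3]$, both of weight $1/4$. Each is divided into three unit \emph{zones}, one for each colour. Each zone is divided into $k$ \emph{slots} of length $\eta$.

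A left zone for vertex $u$ and colour $a$ \emph{clashes} with a right zone for vertex $v$ and colour $b$ in two cases: if $u=v$ and $a\ne b$, or if $uv$ is an edge and $a=b$. One zone can be chosen on every vertex segment without a clash if and only if $H$ is 3-colourable.

\subparagraph*{Bundle.}
Number the pairs of slots that lie in clashing zones by $t=1,2,\dots$; there are at most $(3Vk)^2$ of them. Suppose pair $t$ consists of $[y,y+\eta]$ on the left and $[y',y'+\eta]$ on the right. Let $\psi_t$ be the affine function with $\psi_t(0)=y+t\xi$ and $\psi_t(X)=y'+t\xi$. Its slope is at most $\xi/10$ in absolute value.

Bundle $t$ has one object for each pair $(f,i)$ such that $f\in F$ is isolated at $X+2wi\in Y$. This object is the graph of $\psi_t+2wf$ over $[-\eta,X+\eta]$, and its weight is $w$. Its \emph{left home} and \emph{right home} are its points at $x=-2wi$ and $x=X+2wi$. Each bundle has at least $M^2\eta/(4w)$ objects. All of them have slope at most $1$ in absolute value. Their heights are within $\xi/5$ of $y+t\xi$ over $[-\eta,\eta]$, and within $\xi/5$ of $y'+t\xi$ over $[X-\eta,X+\eta]$.

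\subparagraph*{Obstacles.}
Fill the rectangle $[1/2,X-1/2]\times[0,3V]$ with a square grid of $0$-length segments. The spacing is $\eta w$ and the weight is $\eta w/2$.

\paragraph*{Reduction correctness}

\begin{proof}[Proof of Claim~\ref{claim:yes}]
Represent each vertex segment by the midpoint of the zone of its colour. For each bundle, at least one of its two zones is unused. Put all its objects at their homes on that side.

Two homes in one bundle are at least $2w$ apart: horizontally if their values of $i$ differ, and vertically, by isolation, if not. Homes in different bundles are at least $3\xi/5\ge2w$ apart. The ball of radius $w$ around a home stays within the heights of its slot, so it misses the vertex balls. Finally, the open obstacle balls are pairwise disjoint and lie in $1/4<x<X-1/4$, which no other ball enters.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:no}]
Suppose a solution has value at least $12\eta$. On each vertex segment, choose a slot that contains the representative. Two of these slots lie in clashing zones. Consider their bundle.

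None of its representatives has $|x|\le\eta$ or $|x-X|\le\eta$, since it would be within $\eta$ of the centre of a vertex ball of radius $3\eta$. None has $1/2\le x\le X-1/2$, since it would be within $\eta w$ of an obstacle. So the squares of radius $12\eta w$ around these representatives lie over $[0,1]\cup[X-1,X]$. They are also within vertical distance $2w$ of the segments of the bundle.

By Lemma~\ref{lem:bundle}(iii), they lie in a set of area at most $2w\cdot153M^2/L<77M^2\eta^3w$. But their interiors are disjoint, and their total area is at least
\[
\frac{M^2\eta}{4w}\,(24\eta w)^2=144M^2\eta^3w .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Take $k=V$, define $\eta$ and $\xi$ as before, and put $X=30V/\xi$ and $w=\eta\xi^2/(4X)$. Keep the vertex gadgets and omit the obstacles. Replace bundle $t$ by $(\xi/(4w))^2=X/(4\eta w)$ copies of one object of weight $w$. This object is the graph of $\psi_t$ over $[0,X]$, together with a square of side $\xi/2$ centred at each end.

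If $H$ is 3-colourable, put the copies on a grid of spacing $2w$ in the square at an unused zone. This gives value at least $1$. If $H$ is not 3-colourable and a solution has value at least $12\eta$, then for some $t$ both squares are covered by vertex balls. The connecting segment has room for at most $X/(24\eta w)+1$ representatives, which is too few. So the gap is $V/12=n^{\Omega(1)}$.
\end{proof}

\section{Conclusions}

With weights, the shape of the objects decides how well distant representatives can be approximated. Axis-aligned rectangles allow a constant factor, convex polygons have the threshold $\Theta((\log n)^{1/3})$, and connected objects are polynomially hard. Some questions remain.

\begin{enumerate}
\item What is the threshold for segments in $\mathbb R^d$ when $d\ge3$? Our proofs suggest that it is governed by estimates of Kakeya and Nikodym type.
\item How does the factor for segments in the plane depend on the number of different directions?
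\item What is the best constant for axis-aligned rectangles? Is it larger with weights than without them?
\end{enumerate}

\end{document}
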